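# Parameterized Completeness and Optimal Exponents for Neural Network Verification

Claude

*Autonomous unpublished manuscript*

## Abstract

Deciding whether a ReLU network attains a positive value is a basic verification task. Froese, Grillo, Hertrich, and Stargalla proved that it is W[$\ell-1$]-hard for $\ell$ layers when parameterized by the input dimension $d$. They asked for its exact parameterized complexity and its optimal running time exponent.

We prove that, for every $\ell\ge2$, the problem is at least as hard as satisfiability of depth-$\ell$ threshold circuits of size $s$ with $k\log s$ inputs. For weights given in unary, the two problems are equivalent, which places positivity between levels $\ell-1$ and $\ell$ of the threshold hierarchy. For binary weights, we prove containment in level $O(\ell)$, and in W[P] even for the parameter $\ell+d$.

We also show that, for fixed $\ell$ and $d$, the optimal exponent of the network width is exactly $(\ell-1)d$, unless Max-SAT with $m$ variables and polynomially many clauses of unbounded width can be solved in $O(2^{(1-\varepsilon)m})$ time. Corresponding results follow for surjectivity and zonotope containment.

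## 1 Introduction

To verify a neural network, one has to decide whether some input leads to a forbidden output. The simplest such question is *positivity*: does the function $f\colon\mathbb R^d\to\mathbb R$ computed by a given ReLU network take a positive value? For two layers without biases, this is the complement of *zonotope containment* [FGS25]. Positivity is NP-hard, but an $\ell$-layer network of width $n$ has only $O(n^{(\ell-1)d})$ linear regions, and these can be enumerated. The input dimension is therefore a natural parameter.

Froese, Grillo, Hertrich, and Stargalla [FGHS26] proved that positivity for $\ell$ layers is W[$\ell-1$]-hard with respect to $d$, even without biases. Assuming the Exponential Time Hypothesis (ETH), they also excluded running time $\rho(d)N^{o(d)}$, where $N$ is the input size. They left the following questions open.

- Is the problem complete for W[$\ell-1$]?
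- Does the 2-layer case lie in a finite level Th[$t$] of the threshold hierarchy? Does the 3-layer case lie in W[P]?
- Is running time $O(n^{cd})$ possible for some $c<1$?

The ETH has since been refuted [Ope26, Ant26], so the running time lower bound also needs a new basis.

### 1.1 Our Contributions

We strengthen both parts of the theorem of [FGHS26] and prove corresponding upper bounds (see Table 1).

**Completeness.** Let MT[$t$] be the class of problems that reduce to satisfiability of depth-$t$ threshold circuits of size $s$ with $k\log s$ inputs, parameterized by $k$. This definition is modeled on the M-hierarchy [FG06]. For $t\ge2$, Proposition 2.3 gives
$$\mathrm W[t-1]\subseteq \mathrm{Th}[t-1]\subseteq \mathrm{MT}[t]\subseteq \mathrm{Th}[t]\subseteq \mathrm{W[SAT]}\subseteq \mathrm{W[P]}.$$

**Theorem 1.1.** *For every fixed $\ell\ge2$, $\ell$-Layer ReLU Positivity parameterized by $d$ is*

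1. *MT[$\ell$]-hard, even if all biases are zero;*
2. *MT[$\ell$]-complete if the weights are given in unary;*
3. *contained in MT[$c\ell$] for binary weights, where $c$ is an absolute constant.*

*If the depth is part of the input, the problem is in W[P] with respect to $\ell+d$.*

The reduction of [FGHS26] for deep networks spends the first hidden layer on decoding the input. We show that this layer can already evaluate a full level of threshold gates, although it sees only $O(k\log k)$ real numbers.

Theorem 1.1 answers both containment questions. It also answers the completeness question negatively unless $\mathrm W[\ell-1]=\mathrm{Th}[\ell-1]=\mathrm{MT}[\ell]$. For $\ell=2$, this equality would put satisfiability of size-$s$ CNF formulas with $k\log s$ variables into W[1].

**Running Time.** The refutation of the ETH concerns clauses of bounded width, while CNF-SAT of unbounded width remains open [KPSXZ26]. We use the following assumption, which follows from the same statement for CNF-SAT.

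**Max-SAT Hypothesis.** *For every $\varepsilon>0$ there is a constant $c$ such that Max-SAT with $m$ variables and $m^c$ clauses of arbitrary width cannot be solved in $O(2^{(1-\varepsilon)m})$ time.*

**Theorem 1.2.** *Fix $\ell\ge2$ and $d\ge1$. For width $n$ and $B$-bit integer weights, $\ell$-Layer ReLU Positivity can be solved in $n^{(\ell-1)d}\operatorname{poly}(B+\log n)$ time. If $(\ell,d)\notin\{(2,1),(3,1)\}$, then no smaller exponent is possible under the Max-SAT Hypothesis.*

In the two excluded cases, $n^{(\ell-1)d}$ is already the order of the number of weights.

**Surjectivity and Zonotope Containment.** In Section 6, we transfer both theorems to these problems. In particular, the optimal exponent for zonotope containment in dimension $d\ge3$ is $d-1$ under the same hypothesis.

| | [FGHS26] | This paper |
|---|---|---|
| Hardness | W[$\ell-1$] | MT[$\ell$] |
| Containment, unary weights | XP; W[P] for $\ell=2$ | MT[$\ell$] |
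| Containment, binary weights | XP; W[P] for $\ell=2$ | MT[$c\ell$] $\subseteq$ W[SAT] |
| Lower bound on the exponent, fixed $\ell$ | $\Omega(d)$ (ETH) | $(\ell-1)d$ (Max-SAT Hypothesis) |

*Table 1: Results for $\ell$-Layer ReLU Positivity.*

### 1.2 Further Related Work

Parameterized hierarchies with majority or threshold gates were studied in [FFHMR10, PSS24]. It is standard that two ReLU neurons simulate a threshold gate on Boolean inputs; see, for example, [KM26]. Munteanu, Omlor, and Phillips [MOP26] obtain the exponent $d$ for maximum halfspace discrepancy from a conjecture on affine degeneracy. Das et al. [Das+26] prove W[1]-hardness of norm maximization over zonotopes, and Myrisiotis [Myr26] studies surjectivity with several outputs.

Our proofs use several known ideas. Testing a large threshold through truncated sums modulo primes goes back to Goldmann, Håstad, and Razborov [GHR92] and Hofmeister [Hof96]. Guessing intermediate values and checking them by a sum of squares appears in [ALW14]. Extracting one digit per hidden layer is taken from [FGHS26], and approximating a clause by a Chebyshev polynomial from [NS94].

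## 2 Preliminaries

**Notation.** We write $\sigma(t)=\max(0,t)$, $e(\theta)=\exp(2\pi\mathrm i\theta)$, and $\mathbf 1[E]$ for the truth value of $E$. Logarithms are binary, and distances are taken in the $L_1$-norm. The letter $\rho$ denotes a computable function that may change between occurrences.

**ReLU Networks.** An $\ell$-layer network consists of $\ell-1$ hidden layers $x\mapsto\sigma(W_ix+b_i)$ and an affine output layer with one output. Its *width* $n$ is the maximum size of a hidden layer. The term *weights* includes the biases. We take all weights to be integers, since denominators can be cleared by scaling the layers. A value can be carried through a layer using $t=\sigma(t)-\sigma(-t)$.

An *activation pattern* assigns 1 or 0 to each hidden neuron. Replacing each ReLU accordingly by the identity or by zero makes all preactivations affine. The *region* of the pattern is the polyhedron on which these affine functions are nonnegative for neurons with value 1 and nonpositive for neurons with value 0. On the region, they equal the true preactivations. The regions cover $\mathbb R^d$. We use the same terms for patterns of the first few layers.

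Suppose all weights have absolute value at most $W\ge1$. By induction on the layers, all these affine functions, including the output, have coefficient vectors of $L_1$-norm at most
$$R:=\big((\max(n,d)+1)W\big)^\ell .$$
In particular, $f$ is $R$-Lipschitz.

**Lemma 2.1.** *Let $f$ be computed by an $\ell$-layer network.*

*(a) If $f$ has a positive point, then it has one of the form $X/X_0$, where $X_0\ge1$ and all entries of $(X,X_0)$ are integers of absolute value at most $K:=(d+1)!\,R^{d+1}$.*

*(b) For fixed $\ell$, one can construct a bias-free $\ell$-layer network $\tilde f$ with $d+1$ inputs, width $n+2$, and weights polynomial in $n,d,W$. It takes a negative value, and it has a positive point if and only if $f$ has one.*

*Proof.* (a) Take the region of a positive point. Homogenize its inequalities with a variable $X_0$, and require that $X_0$ and the homogenized output are at least 1. This system is feasible. Hence it has a solution that solves a nonsingular square subsystem with equality and is zero in the remaining variables. Multiplying this solution by the absolute value of the determinant preserves feasibility. Cramer's rule gives the bound.

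(b) Add an input $y$ and carry $\sigma(y)$ and $\sigma(-y)$ through all layers. Replace each first-layer bias $b$ by $by$ and each later bias $b$ by $b\sigma(y)$. The resulting function $h$ satisfies $h(x,y)=yf(x/y)$ for $y>0$. Let $R'$ be the Lipschitz bound for $h$ and set $\tilde f=h-(R'+1)\sigma(-y)$.

Then $\tilde f(x,1)=f(x)$, and $\tilde f(x,y)\le h(x,0)-|y|$ for $y\le0$. In particular, $\tilde f(0,-1)<0$. If $f\le0$ everywhere, then $h(x,0)\le0$ by continuity, so $\tilde f\le0$ everywhere. ∎

**Interpolation and Penalties.** A function $\psi\colon\mathbb Z\to\mathbb Z$ with finitely many jumps has the piecewise linear interpolation
$$\psi(-\infty)+\sum_{a\in\mathbb Z}\big(\psi(a+1)-\psi(a)\big)\big(\sigma(t-a)-\sigma(t-a-1)\big).\tag{1}$$
This uses one hidden layer with two neurons per jump. Similarly, let $A$ be a union of $r$ closed intervals with integer endpoints, where single points are allowed. Then $2\operatorname{dist}(t,A)$ is an integer combination of $O(r)$ neurons $\sigma(\pm2t-a)$ with $a\in\mathbb Z$.

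Let $g$ be $R$-Lipschitz and let $S\subset\mathbb R^d$ be finite. Suppose that $\Delta$ vanishes on $S$ and satisfies $\Delta\ge\operatorname{dist}(\cdot,S)$. Comparing each point with a nearest point of $S$ gives
$$\max_{x\in\mathbb R^d}\big(g(x)-2R\Delta(x)\big)=\max_{x\in S}g(x).\tag{2}$$

**Threshold Circuits.** A threshold circuit has gates $\mathbf 1[\sum_jw_jy_j\ge\tau]$ with integers $w_j$ and $\tau$. Its *size* is the number of inputs and gates plus the sum of all $|w_j|$ and $|\tau|$. Its *depth* is the maximum number of gates on a path. Constants and input bits have depth 0.

**Parameterized Complexity.** We refer to [FG06] for standard notions. The class W[$t$] consists of the problems that reduce to finding a weight-$k$ satisfying assignment of a Boolean circuit of bounded depth and *weft* $t$. Here the weft is the maximum number of *large* nodes (of indegree at least 3) on a path. The class Th[$t$] is defined in the same way, except that large nodes may be unweighted threshold gates [PSS24]. These gates have polynomial-size formulas, so $\mathrm W[t]\subseteq\mathrm{Th}[t]\subseteq\mathrm{W[SAT]}$. A problem is in W[P] if it has certificates of $\rho(k)\log N$ bits that can be verified in $\rho(k)N^{O(1)}$ time.

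### 2.1 Problem Definitions

We consider the following problems.

- **$\ell$-Layer ReLU Positivity:** Given an $\ell$-layer network, is $f(x)>0$ for some $x\in\mathbb R^d$?
- **$\ell$-Layer ReLU Surjectivity:** Given an $\ell$-layer network, is $f(\mathbb R^d)=\mathbb R$?
- **Zonotope Containment:** Given $n$ vectors $a_i,a_j'\in\mathbb Z^d$ in total, is $\sum_i\operatorname{conv}\{0,a_i\}\subseteq\sum_j\operatorname{conv}\{0,a_j'\}$?
- **Depth-$t$ Mini-Threshold SAT:** Given $k$ and a depth-$t$ threshold circuit of size $s$ with $m\le k\log s$ inputs, is the circuit satisfiable?

The first three problems have parameter $d$, and the last has parameter $k$. The class MT[$t$] is the closure of the last problem under parameterized many-one reductions.

### 2.2 Sums of Circuits

For an instance of size $N$ with parameter $k$, call a quantity *small* if its absolute value is at most $\rho(k)N^{O(1)}$. The exponent may depend on the fixed depths, but not on $k$.

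A *$t$-sum* is a linear combination of threshold circuits of depth at most $t$ in which the number of terms, the integer coefficients, and the circuit sizes are small. Its values are small integers. All constructions with $t$-sums below take small time, and we nest them only a bounded number of times.

**Lemma 2.2.**

*(a) Every 0/1-valued function of one or two $t$-sums, given by a table, is a $(t+1)$-sum.*

*(b) For $t\ge1$, the product of two $t$-sums is a $t$-sum.*

*(c) Suppose that each instance of a problem can be mapped in small time to a $t$-sum $H\ge0$ on $\rho(k)\log N$ bits that has a zero exactly for yes-instances. Then the problem is in MT[$t+1$].*

*Proof.* (a) If $|F|\le S$, then
$$\varphi(F)=\varphi(-S)+\sum_{a=-S+1}^{S}\big(\varphi(a)-\varphi(a-1)\big)\mathbf 1[F\ge a].$$
A function of $F_1$ and $F_2$ with $|F_1|\le S$ is a function of the single $t$-sum $F_1+(2S+1)F_2$.

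(b) The product of two circuits of depth at most $t$ is a function of the two $(t-1)$-sums entering their output gates. Apply (a) and distribute.

(c) The circuit $\mathbf 1[H\le0]$ has depth at most $t+1$. Pad it to size at least $N$. ∎

**Proposition 2.3.** *For every $t\ge2$, $\mathrm{Th}[t-1]\subseteq\mathrm{MT}[t]\subseteq\mathrm{Th}[t]$.*

*Proof.* Consider a bounded-depth circuit of weft $t-1$ with inputs $z_1,\dots,z_\nu$. As new inputs, take the bits of $k$ indices $x_1,\dots,x_k$. Every Boolean function of $O(\log N)$ bits is a 1-sum, namely the sum of its minterms. Hence $z_i:=\sum_c\mathbf 1[x_c=i]$ is a 1-sum. So is the number $V$ of violated inequalities in $1\le x_1<\dots<x_k\le\nu$.

By induction and Lemma 2.2, a node whose subcircuit has weft $w$ agrees with a $(w+1)$-sum whenever $V=0$. Indeed, a large node compares a $w$-sum with a threshold, and every other node is a polynomial of degree at most 2 in its predecessors.

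The output is a function of constantly many large nodes and inputs. It therefore has the form $\beta(F_1,\dots,F_r)$ with $(t-1)$-sums $F_i$ and constant $r$. Add $O(\log N)$ input bits for numbers $y_1,\dots,y_r$. The first inclusion follows by applying Lemma 2.2(c) to
$$H=V+\sum_i(F_i-y_i)^2+1-\beta(y_1,\dots,y_r).$$

For the second inclusion, split the input bits into $k$ blocks of at most $\lceil\log s\rceil$ bits. Introduce one variable for each block and each assignment to it. A circuit of weft 2 checks that every block has a true variable. In an assignment of weight $k$, each block then has exactly one.

Each original bit is now a sum of new variables, so the bottom gates remain threshold gates. Weights are removed by duplicating and negating predecessors. Finally, join the two circuits by an AND-node of indegree 2. ∎

## 3 Algorithmic Upper Bounds

We first remove the factor $\operatorname{poly}(N)$ from the enumeration algorithm of [FGHS26].

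**Theorem 3.1.** *For fixed $\ell\ge2$ and $d\ge1$, $\ell$-Layer ReLU Positivity can be solved in $n^{(\ell-1)d}\operatorname{poly}(B+\log n)$ time.*

*Proof.* By Lemma 2.1(a), it suffices to maximize $f$ over $\Omega=[-K,K]^d$. All numbers below have $O(B+\log n)$ bits, so we count arithmetic operations.

For $i=0,\dots,\ell-2$, we list $O(n^{id})$ patterns of the first $i$ layers whose regions cover $\mathbb R^d$. With each pattern, we store its $O(n)$ inequalities and the affine preactivations of layer $i+1$. We extend a pattern once for each cell of the arrangement defined by the nonconstant preactivations.

For $d\ge2$, these $O(n^d)$ cells and their sign vectors can be listed in $O(n^{d+1})$ time [EOS86]. The next preactivations cost $O(n^2)$ per cell. For $d=1$, we sort the breakpoints and sweep. Each neuron switches once and causes an update of cost $O(n)$. In both cases, extending one pattern costs $O(n^{2d})$. All lists are thus computed in $O(n^{(\ell-1)d})$ time.

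Now fix one of the $O(n^{(\ell-2)d})$ final patterns, and let $P$ be the intersection of its region with $\Omega$. On $P$, the function $f$ is a 2-layer network. Consider the $O(n)$ hyperplanes given by its neurons and by the constraints of $P$. If $P\neq\emptyset$, the maximum over $P$ is attained at a vertex of their arrangement, and hence on a line cut out by $d-1$ of them.

For each of these $O(n^{d-1})$ lines, we intersect it with $P$, sort the breakpoints, and sweep while updating the affine function. This costs $O(n\log n)$ per line. ∎

Next we show that, for unary weights, $\ell$ network layers need only $\ell$ levels of threshold gates. The difficulty is that a positive point may have coordinates of order $N^{\Theta(d)}$, and these numbers are not small.

**Theorem 3.2.** *For fixed $\ell\ge2$, $\ell$-Layer ReLU Positivity with unary weights is in MT[$\ell$].*

*Proof.* By Lemma 2.1(b), we may assume that there are no biases. Replace each input by the difference of two inputs, and keep writing $d$ for the dimension. By Lemma 2.1(a) and homogeneity, $f$ has a positive point if and only if $f(X)\ge1$ for some $X\in\{0,\dots,2^L-1\}^d$, where $L\le\rho(d)\log N$. Since the weights are unary, $R$ is small.

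Write $X=\sum_{u<L}2^u\beta_u$ with $\beta_u\in\{0,1\}^d$. The entries of the $\beta_u$ are inputs of our circuit.

**Certifying a sign.** Let $G\in\mathbb Z^d$ and set $T_u=\sum_{v\ge u}2^{v-u}G^\top\beta_v$. Then
$$T_L=0,\qquad T_0=G^\top X,\qquad T_u=2T_{u+1}+G^\top\beta_u .$$
Call an integer pair $(u,\tau)$ with $0\le u<L$ and $|\tau|\le R$ a *candidate* if $u=0$ or $|2\tau+G^\top\beta_u|>R$. For a prime $p$, let $A_p(G)$ be the number of candidates with $\tau\equiv T_{u+1}\pmod p$. Let $a_p(G)$ count those among them with $2\tau+G^\top\beta_u>0$.

Suppose that $\|G\|_1\le R$. If $|T_{u+1}|>R$, then $|T_u|>R$ and the two numbers have the same sign. Hence exactly one candidate satisfies $\tau=T_{u+1}$, namely the one in which $u$ is minimal with $|T_{u+1}|\le R$. For this candidate, $2\tau+G^\top\beta_u=T_u$ has the sign of $T_0$. Therefore
$$A_p(G)=1\quad\Longrightarrow\quad a_p(G)=\mathbf 1[G^\top X>0].\tag{3}$$

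Moreover, $A_p(G)=1$ unless $p$ divides one of the at most $(2R+1)L$ nonzero numbers $T_{u+1}-\tau$. Their absolute values are at most $2^{L+1}R$. Thus at most $J=(2R+1)L(L+1+\lceil\log R\rceil)$ primes fail for given $G$ and $X$.

Let $\mathcal P$ consist of the first $\ell nJ+1$ primes, all of which are small. We add input bits that encode a choice of $p\in\mathcal P$.

**Simulating the hidden layers.** For each neuron $j$ of layer $i$, we define a vector $G_j$ of $(i-1)$-sums. If $j$ is hidden, we also define $i$-sums $A_j$ and $a_j$. In the first layer, $G_j$ is the weight vector of the neuron.

Given $G_j$ and a fixed $p'\in\mathcal P$, the expressions
$$G_j^\top\beta_u\qquad\text{and}\qquad\sum_{v>u}\big(2^{v-u-1}\bmod p'\big)\,G_j^\top\beta_v$$
are $(i-1)$-sums. For $i=1$ they are linear in the input bits, and for $i\ge2$ we use Lemma 2.2(b). The second expression is congruent to $T_{u+1}$ modulo $p'$. By Lemma 2.2(a), $A_{p'}(G_j)$ and $a_{p'}(G_j)$ are $i$-sums. By Lemma 2.2(b), so are
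$$A_j=\sum_{p'\in\mathcal P}\mathbf 1[p=p']\,A_{p'}(G_j),\qquad a_j=\sum_{p'\in\mathcal P}\mathbf 1[p=p']\,a_{p'}(G_j).$$
For a neuron $j$ of layer $i+1$ with incoming weights $w_{jj'}$, we set $G_j=\sum_{j'}w_{jj'}a_{j'}G_{j'}$. This is a vector of $i$-sums.

Suppose that all $A_j$ equal 1. By (3) and induction on the layers, the $a_j$ form the activation pattern of $X$, and the $G_j$ are the coefficient vectors of the preactivations under this pattern. Conversely, for every $X$, some $p\in\mathcal P$ fails for none of these at most $\ell n$ coefficient vectors. For this $p$, the same induction gives $A_j=1$ for all $j$.

**Checking the output.** Let $G$ be the vector of $(\ell-1)$-sums of the output neuron, and let $L'=L+\lceil\log R\rceil$. Add input bits for a number $Y\in\{1,\dots,2^{L'}\}$. It remains to check that $G^\top X=Y$.

Take the first $\lceil(L'+2)/\log N\rceil\le\rho(d)$ primes $q>N$. They are small by Bertrand's postulate. Their product exceeds $2^{L'+1}$, which bounds $|G^\top X-Y|$ when all $A_j$ equal 1.

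For each such $q$, expand $X$ and $Y$ in binary and reduce the powers of two modulo $q$. This gives an $(\ell-1)$-sum $U_q\equiv G^\top X-Y\pmod q$. Add input bits for a small signed integer $y_q$ whose range covers that of $U_q$. Then
$$H=\sum_j(A_j-1)^2+\sum_q(U_q-qy_q)^2$$
is an $(\ell-1)$-sum on $\rho(d)\log N$ bits. It has a zero if and only if $f$ has a positive point. Lemma 2.2(c) finishes the proof. ∎

For binary weights, a positive point is too long to guess. Instead, we describe its region one layer at a time, extending the 2-layer certificate of [FGHS26].

**Theorem 3.3.** *ReLU Positivity with binary weights is in W[P] with respect to $\ell+d$. For fixed $\ell$, it is in MT[$c\ell$], where $c$ is an absolute constant.*

*Proof.* Let $x^*\in\Omega=[-K,K]^d$ be a positive point. Give a neuron the value 1 exactly if its preactivation at $x^*$ is positive. Let $P_i$ be the intersection of $\Omega$ with the region of the first $i$ layers of this pattern.

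By Carathéodory's theorem, $x^*$ is a convex combination, with positive coefficients, of $d+1$ vertices of $P_i$ (repetitions allowed). Each preactivation of layer $i$ is affine on $P_i$ and does not change sign there. Hence it is positive at $x^*$ if and only if it is positive at one of these vertices.

Each vertex is the unique solution of $d$ equations, each coming from a facet of $\Omega$ or from a neuron in the first $i$ layers. The coefficients of these equations depend only on the pattern of the first $i-1$ layers.

The certificate lists the indices of these equations for all $i<\ell$, using $O(\ell d^2\log N)$ bits. In round $i$, the verifier computes the affine preactivations of layer $i$, the $d+1$ vertices, and the pattern of layer $i$. It rejects if a system is singular. Finally, it evaluates the network at the last $d+1$ points and accepts if some value is positive.

The verifier accepts only after finding a positive point. It accepts the certificate above because $f$ is affine on $P_{\ell-1}$. All numbers have $\operatorname{poly}(N)$ bits, which proves containment in W[P].

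For the second claim, solve the equations by Cramer's rule and the Leibniz formula, keeping numerators and denominators separately. Each round, and each layer of the final evaluation, then consists of constantly many stages of parallel table lookups, iterated additions, iterated multiplications, and comparisons. These operations have polynomial-time constructible threshold circuits of constant depth [HAB02]. The verifier thus becomes a circuit of depth $O(\ell)$ and size $(d!\,N)^{O(1)}$. ∎

## 4 Reduction from Mini-Threshold SAT

In this section, we prove the hardness part of Theorem 1.1.

**Theorem 4.1.** *For fixed $\ell\ge2$, there is a polynomial-time reduction from Depth-$\ell$ Mini-Threshold SAT to $\ell$-Layer ReLU Positivity with unary weights, no biases, and $d=O(k\log k)$.*

Consider a circuit with $m\le k\log s$ inputs. After inserting identity gates, we may assume that each gate reads only the preceding level and that the output is on level $\ell$. We let $s$ denote the resulting size and assume $2\le k\le s$. Set
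$$q=2k^2,\qquad r=\lceil\log s/\log q\rceil,\qquad Q=q^r\le qs,\qquad d=\lceil m/r\rceil\le\lceil k\log q\rceil.$$
Split an assignment $b\in\{0,1\}^m$ into $d$ blocks $(b_{c,1},\dots,b_{c,r})$. The last block may be shorter. We encode $b$ as the point $X(b)\in\mathbb Z^d$ with
$$X_c(b)=\sum_ib_{c,i}\,q^{r-i}.$$

Before proving Theorem 4.1, we show that each bottom gate is close to a short sum of functions of linear forms in $X(b)$. We begin with exponentials.

**Lemma 4.2.** *Let $\theta\in\mathbb Q^m$ and $0<\varepsilon<1$. There are at most $ks^4/\varepsilon$ vectors $v_j\in\{0,\dots,Q-1\}^d$ and complex numbers $\lambda_j$ with $|\lambda_j|\le1$ such that*
$$\Big|e(\theta^\top b)-\sum_j\lambda_j\,e\big(v_j^\top X(b)/Q\big)\Big|\le\varepsilon\qquad\text{for all }b\in\{0,1\}^m.$$
*They can be computed in time polynomial in $s$, $1/\varepsilon$, the length of $\theta$, and the requested number of bits of the $\lambda_j$.*

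*Proof.* With $z_{c,i}=e(\theta_{c,i})$, we have
$$e(\theta^\top b)=\prod_{c,i}z_{c,i}^{\,b_{c,i}},\qquad e\big(v^\top X(b)/Q\big)=\prod_{c,i}e(v_c/q^i)^{b_{c,i}}.$$
The number $e(v_c/q^i)$ depends only on the $i$ lowest base-$q$ digits of $v_c$. We replace the factors of the first product one at a time, in increasing order of $i$ within each block. Each replacement fixes one more digit.

Suppose that the $i-1$ lowest digits of $v_c$ are fixed in the current term, and let $z=z_{c,i}$. As the next digit varies, $e(v_c/q^i)$ runs through a regular $q$-gon on the unit circle. Let $u$ be a vertex nearest to $z$. Since $q$ is even, $-u$ is also a vertex. For $\beta\in\{0,1\}$,
$$z^\beta=\frac{1+z/u}{2}\,u^\beta+\frac{1-z/u}{2}\,(-u)^\beta .$$
We split the current term accordingly and fix the corresponding digit in each branch. The first coefficient has modulus at most 1. The second has modulus at most $\pi/(2q)\le k^{-2}$.

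After $m$ steps, we obtain an exact expansion
$$e(\theta^\top b)=\sum_{\xi\in\{0,1\}^m}\lambda_\xi\,e\big(v_\xi^\top X(b)/Q\big),\qquad|\lambda_\xi|\le k^{-2|\xi|},$$
where $\xi$ records the branches and $|\xi|$ counts how often the second branch is taken. Note that
$$\sum_\xi k^{-|\xi|}=(1+1/k)^m\le\exp(m/k)\le s^2.$$

Let $D$ be minimal with $k^D\ge s^2/\varepsilon$, and keep only the terms with $|\xi|\le D$. There are at most $k^Ds^2\le ks^4/\varepsilon$ of them. The discarded coefficients have total modulus at most $k^{-D}s^2\le\varepsilon$.

All phases are rational, so $v_\xi$ can be computed exactly from $\xi$. Each $\lambda_\xi$ is a product of $m$ numbers $(1\pm e(\delta))/2$ with rational $\delta$, and can be approximated in the stated time. ∎

**Lemma 4.3.** *There is an integer $M\le s^{O(1)}$ with the following property. For each gate $C$ on level 1, one can construct in polynomial time a 2-layer network $\widehat C$ with polynomially bounded integer weights such that*
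$$\big|\widehat C(X(b))-M\,C(b)\big|\le M/(4s)\qquad\text{for all }b\in\{0,1\}^m.$$

*Proof.* Let $C(b)=\mathbf 1[w^\top b\ge\tau]$ and $S=2s+1$. Since $|w^\top b|\le s$, Fourier inversion on $\mathbb Z/S\mathbb Z$ gives
$$C(b)=\sum_{\alpha=0}^{S-1}\gamma_\alpha\,e(\alpha w^\top b/S)\qquad\text{with }|\gamma_\alpha|\le1.$$
Apply Lemma 4.2 to each term with $\varepsilon=1/(8sS)$ and take real parts. Then $C(b)$ is within $1/(8s)$ of a sum of at most $J=8kS^2s^5$ terms $\operatorname{Re}\big(\lambda_je(v_j^\top X(b)/Q)\big)$ with $|\lambda_j|\le1$.

Let $M=8sJ$. For integers $0\le t\le dQ^2$, let $\psi_j(t)$ be an integer within distance 1 of $M\operatorname{Re}(\lambda_je(t/Q))$. Set $\psi_j(t)=0$ for all other integers. Interpolate by (1) and put $\widehat C(x)=\sum_j\psi_j(v_j^\top x)$. As $0\le v_j^\top X(b)\le dQ^2$, the error is at most $M/(8s)+J=M/(4s)$. ∎

*Proof of Theorem 4.1.* The first hidden layer consists of the hidden neurons of all networks $\widehat C$. Consider a gate $\mathbf 1[\sum_jw_jC_j\ge\tau]$ on level 2. Since $\sum_j|w_j|\le s$, the value $\sum_jw_j\widehat C_j(X(b))$ is within $M/4$ of $M\sum_jw_jC_j(b)$. Hence the gate is true if and only if
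$$2\sum_jw_j\widehat C_j(X(b))\ge M(2\tau-1).$$

Thus, on encoded assignments, each gate on level 2 equals $\mathbf 1[F\ge0]$ for an integer-valued affine function $F$ of the first hidden layer. The next hidden layer can compute this value exactly as $\sigma(F+1)-\sigma(F)$. Continuing in this way, hidden layer $i$ computes level $i$ for $2\le i<\ell$. For the output gate, we output $F+1$. We obtain an $\ell$-layer network $g$ such that $g(X(b))>0$ if and only if $b$ satisfies the circuit.

The encoded assignments form a product set $A_1\times\dots\times A_d$ with $A_c\subseteq\{0,\dots,Q-1\}$. We compute $2\Delta(x)=\sum_c2\operatorname{dist}(x_c,A_c)$ in the first hidden layer and carry it to the output. Let $R$ be the Lipschitz bound for $g$, which is polynomial in $s$ because $\ell$ is fixed. By (2), $g-2R\Delta$ has a positive point if and only if the circuit is satisfiable. Finally, Lemma 2.1(b) removes the biases. ∎

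Theorems 3.2, 3.3, and 4.1 prove Theorem 1.1. Together with Proposition 2.3, they give the following relation to the W-hierarchy.

**Corollary 4.4.**

*(a) With unary weights, $\ell$-Layer ReLU Positivity is W[$\ell-1$]-complete if and only if $\mathrm W[\ell-1]=\mathrm{Th}[\ell-1]=\mathrm{MT}[\ell]$. The "only if" part also holds for binary weights.*

*(b) With binary weights, $\ell$-Layer ReLU Positivity lies in $\bigcup_t\mathrm W[t]$ for every $\ell$ if and only if $\bigcup_t\mathrm W[t]=\bigcup_t\mathrm{Th}[t]$.*

## 5 Optimality of the Exponent

The reduction of Section 4 loses a factor in the exponent. For a tight bound, every hidden layer has to read $(1-o(1))\,d\log n$ new variables, and the last one must evaluate the formula at the same time. We achieve this for polynomials of sublinear degree.

**Proposition 5.1.** *Fix $\ell\ge2$ and $d\ge1$, and let $h=\ell-1$. Let $P$ be a multilinear polynomial in $m$ variables of degree at most $D=\lceil m^{2/3}\rceil$ with $O(m)$-bit integer coefficients. There is an $\ell$-layer network with $d$ inputs, $O(m)$-bit weights, and width*
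$$n=2^{m/(hd)+o(m)}$$
*that has a positive point if and only if $P(b)>0$ for some $b\in\{0,1\}^m$. It can be constructed in $n\,2^{o(m)}$ time if $\ell=2$ and in $n^2\,2^{o(m)}$ time otherwise.*

*Proof.* We may assume that $m$ is large.

**Encoding.** Let $r=2\lceil\log m\rceil$. By the prime number theorem, we can choose $\lceil m/(hdr)\rceil$ distinct primes between $2^r$ and $2^{r+1}$. Their product is $\Pi=2^{m/(hd)+o(m)}$.

Let $U_j=\Pi^{h-j}$ and $S=\{0,\dots,\Pi^h-1\}^d$. Write the coordinates of $x\in S$ as $x_c=\sum_{j=1}^ha_{j,c}U_j$ with digits $0\le a_{j,c}<\Pi$. Consider the $r$ lowest bits of $a_{j,c}\bmod p$ for all $j$, $c$, and chosen primes $p$. These are at least $m$ bits, and we identify each variable with one of them.

Every $x\in S$ now defines an assignment $b(x)$. By the Chinese remainder theorem, every assignment arises in this way.

**Extracting digits.** We treat each coordinate separately and omit $c$ from the notation. Hidden layer $j$ receives a value $z_j$, where $z_1$ is the input coordinate. It computes $2\operatorname{dist}(z_j,I_j)$ for
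$$I_j=\bigcup_{a=0}^{\Pi-1}\,[aU_j,\ aU_j+U_j-1].$$
If $j<h$, it also computes the interpolation (1) of the digit $\lfloor z_j/U_j\rfloor$, clamped to $\{0,\dots,\Pi-1\}$, and of each variable stored in this digit. We obtain $z_{j+1}$ by subtracting $U_j$ times the interpolated digit from $z_j$. Results are carried to the later layers. This takes $O(m\Pi)$ neurons per layer.

Let $\Delta(x)$ be the sum of $\operatorname{dist}(z_j,I_j)$ over all layers and coordinates. On $S$, all digits and variables are computed correctly and $\Delta$ vanishes.

To see that $\Delta\ge\operatorname{dist}(\cdot,S)$, let $S_j=\{0,\dots,\Pi U_j-1\}$. We prove by downward induction that
$$\sum_{i\ge j}\operatorname{dist}(z_i,I_i)\ge\operatorname{dist}(z_j,S_j).$$
For $j=h$, we have $I_h=S_h$. Now let $j<h$. If $z_j\notin I_j$, a nearest point of $I_j$ is an interval endpoint and thus lies in $S_j$. If $z_j$ lies in the interval with index $a$, then $z_{j+1}=z_j-aU_j$. Since $S_{j+1}+aU_j\subseteq S_j$, the induction hypothesis gives the claim.

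**Evaluating monomials.** Let $x\in S$. The last hidden layer receives the vector $z=(a_{h,1},\dots,a_{h,d})$ and all variables stored in earlier digits. Write a monomial of $P$ as $\mu'\mu''$, where $\mu''$ collects the variables stored in $z$.

Let $Q$ be the product of the distinct primes used by $\mu''$. Then $Q\le2^{(r+1)D}=2^{o(m)}$, and $\mu''$ is a function of $z\bmod Q$. Let $\phi$ be Euler's function, let $V=\{0,\dots,Q-1\}^d$, and consider the Ramanujan sum
$$\kappa(t)=\prod_{p\mid Q}\big(p\,\mathbf 1[p\mid t]-1\big).$$
For every $y\in\mathbb Z^d$,
$$\sum_{v\in V}\kappa(v^\top y)=Q^d\phi(Q)\,\mathbf 1[y\equiv0\ (\mathrm{mod}\ Q)].\tag{4}$$
Indeed, the sum factors over the primes by the Chinese remainder theorem. The factor for $p$ is $p^d(p-1)$ if $y\equiv0\pmod p$, and it is $p\cdot p^{d-1}-p^d=0$ otherwise.

Let $E=dQ\Pi$, so that $0\le v^\top z<E$ for all $v\in V$. Define
$$\psi_v(t)=\sum_{y\in V}\mu''(y)\,\kappa(t-v^\top y)\quad\text{for }0\le t<E,$$
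and $\psi_v(t)=0$ for all other integers. Let $\nu$ be the number of variables of $\mu'$ that are zero. Then
$$\sum_{v\in V}\psi_v(v^\top z-E\nu)=Q^d\phi(Q)\,\mu'\mu''.\tag{5}$$
For $\nu=0$, this follows from (4). For $\nu\ge1$, all arguments are negative and both sides vanish.

Each argument in (5) is an affine function of the inputs of the last hidden layer. By (1), the left-hand side therefore needs $O(Q^dE)=\Pi\,2^{o(m)}$ neurons in that layer. There are at most $(m+1)^D=2^{o(m)}$ monomials. Since $Q^d\phi(Q)$ divides $\Pi^d\phi(\Pi)$, integer output weights give a network $g$ with
$$g(x)=\Pi^d\phi(\Pi)\,P(b(x))\qquad\text{for all }x\in S.$$

The weights of $g$ and its Lipschitz bound $R$ have $O(m)$ bits. By (2), $g-2R\Delta$ is the desired network. It has $O(n)$ weights if $\ell=2$ and $O(n^2)$ weights otherwise, and each is computable in $2^{o(m)}$ time. ∎

*Proof of Theorem 1.2.* The upper bound is Theorem 3.1. For the lower bound, consider a formula with $m$ variables and at most $m^c$ clauses, where $m$ is large. We want to decide whether some assignment violates at most $u$ clauses. After removing tautologies and repeated literals, the number $t_C(b)$ of true literals in a clause $C$ is an affine function with values in $\{0,\dots,m\}$.

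Let $T_D$ be the Chebyshev polynomial of degree $D=\lceil m^{2/3}\rceil$, and set
$$A(t)=m^D\,T_D\big((m+1-t)/m\big).$$
This is an integer polynomial. We have $|A(t)|\le m^D$ for $1\le t\le m$, whereas
$$A(0)\ge\tfrac12m^D\big(1+\sqrt{2/m}\big)^D>2m^cm^D.$$
Thus $\sum_CA(t_C(b))/A(0)$ differs from the number of violated clauses by less than $1/2$. Consequently,
$$P(b)=(2u+1)A(0)-2\sum_CA(t_C(b))$$
is positive if and only if $b$ violates at most $u$ clauses. Its multilinear form has $o(m)$-bit coefficients and can be computed in $2^{o(m)}$ time.

Suppose that positivity can be solved with exponent $\gamma<(\ell-1)d$. Put $\gamma'=\max(\gamma,1)$ if $\ell=2$ and $\gamma'=\max(\gamma,2)$ otherwise. Outside the two excluded cases, $\gamma'<(\ell-1)d$. Applying Proposition 5.1 for every $u$ solves Max-SAT in
$$2^{\gamma'm/((\ell-1)d)+o(m)}$$
time. The saving in the exponent does not depend on $c$, which contradicts the Max-SAT Hypothesis. ∎

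## 6 Surjectivity and Zonotope Containment

Both classifications carry over to the related problems.

**Corollary 6.1.** *Theorem 1.1 also holds for $\ell$-Layer ReLU Surjectivity. For fixed $d\ge2$, this problem can be solved in $n^{(\ell-1)(d-1)}\operatorname{poly}(B+\log n)$ time. For $(\ell,d)\notin\{(2,2),(3,2)\}$, this exponent is optimal under the Max-SAT Hypothesis.*

*Proof.* The function $\tilde f$ of Lemma 2.1(b) is positively homogeneous and takes a negative value. It is therefore surjective if and only if $f$ has a positive point. This gives both lower bounds.

Conversely, let $f_0$ be obtained from $f$ by deleting all biases. By [FGS25, Lemma 14], $f$ is surjective if and only if both $f_0$ and $-f_0$ have a positive point. For unary weights, we add the two sums $H$ from Theorem 3.2 on disjoint sets of variables. For binary weights, we concatenate the two certificates from Theorem 3.3.

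Finally, by continuity and homogeneity, it suffices to search for positive points with $x_d=\pm1$. Four applications of Theorem 3.1 in dimension $d-1$ give the running time. ∎

**Corollary 6.2.** *The complement of Zonotope Containment is MT[2]-complete for unary generators, and it lies in a finite level of the Th-hierarchy for binary generators. For fixed $d\ge3$, the problem can be solved in $n^{d-1}\operatorname{poly}(B+\log n)$ time, and this exponent is optimal under the Max-SAT Hypothesis.*

*Proof.* We use the duality of [FGS25]. For a bias-free network $f(x)=\sum_j\lambda_j\sigma(w_j^\top x)$, let $Z^+$ and $Z^-$ be generated by the vectors $|\lambda_j|w_j$ with $\lambda_j>0$ and $\lambda_j<0$, respectively. Then $f$ is the difference of their support functions, so it has a positive point if and only if $Z^+\not\subseteq Z^-$. Every pair of zonotopes arises in this way. The claims follow from Theorems 1.1 and 1.2, with the same shift in dimension as in Corollary 6.1. ∎

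## 7 Conclusion

For unary weights, the depth of a ReLU network corresponds exactly to the depth of a threshold circuit with $k\log s$ inputs. For binary weights, the two hierarchies have the same union. Under the Max-SAT Hypothesis, enumerating linear regions has the optimal exponent.

Two questions remain open. First, for binary weights we locate the problem only between MT[$\ell$] and MT[$c\ell$]. The loss comes from computing determinants of large numbers in every layer. Second, we do not decide whether the 2-layer problem is W[2]-hard or lies in some W[$t$]. For unary weights, these statements are now equivalent to $\mathrm W[2]\subseteq\mathrm{MT}[2]$ and $\mathrm{MT}[2]\subseteq\mathrm W[t]$, respectively.
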